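\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\sP}{\mathscr P}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

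\title[Uniform CFW without small boundaries]{The uniform
Connes--Feldman--Weiss theorem without small boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine what replaces the small boundary hypothesis in the uniform
Connes--Feldman--Weiss theorem of Elliott and Niu. A regular uniform
measure relation has the uniform Rokhlin property if and only if it is
measurewise amenable and its infinite orbits have weak colorings with
uniformly small remainder. It has the split version if and only if it
is measurewise amenable and each chart is separated, outside a uniformly
small set, by a continuous real function. In both cases the local models
can be nested to give an AH Cartan model. Amenability alone is not
sufficient, even for free actions of $\mathbb Z$.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Connes, Feldman, and Weiss showed that an amenable countable measured
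equivalence relation is hyperfinite~\cite{CFW}. Elliott and Niu obtained
a version that is uniform over a compact convex family $K$ of invariant
probability measures on a compact metrizable space
$X$~\cite[Theorem~A]{EN}. They assume the relative small boundary
property (SBP), that is, a basis of open sets with $K$-null boundaries.
A regular relation that is amenable for every $\mu\in K$ is then
exhausted by finite matrix charts, and its completed Cartan pair has an
AF model.

An AF model forces SBP. For relations without SBP, Elliott and Niu
introduce the uniform Rokhlin property for relations (relation URP) and
its split version, in which homogeneous algebras take the place of
matrix algebras. They leave open whether amenability implies relation
URP when SBP is removed~\cite[Section~17]{EN}. We give a necessary and
sufficient condition for each of the two properties, for all regular
relations.

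The closest earlier results concern free actions of amenable groups and
Niu's URP for actions~\cite{Niu}. Kerr and Szab\'o obtained Rokhlin
towers from SBP~\cite{KS}. Naryshkin showed that URP is equivalent to
his property FCSB in measure, which asks for an approximate cover by
sufficiently free open sets whose boundaries are jointly
small~\cite[Theorem~C]{Nar}. These arguments use F\o lner subsets of the
group, and they produce only split models.

Let $(X,R,K,D,\cS)$ be a regular uniform measure relation, with completed
diagonal $D$, atlas $\cS$, and completed algebra $M$. Put
$c_K(A)=\sup_{\mu\in K}\mu(A)$. A set is \emph{quasi-open} if it has the
form $\{d>0\}$ for a positive $d\in D$; all open sets are quasi-open. A
\emph{coloring} is a finite family of disjoint quasi-open sets, and its
\emph{remainder} is the value of $c_K$ on the uncolored set. A finite set
$T\subseteq\cS$ is \emph{symmetric} if it is closed under inversion. It
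then defines a graph on $X$ with edges $\{x,tx\}$, $t\in T$, whose
components are the \emph{$T$-orbits}.

The relation has the \emph{weak coloring property} if, for every finite
symmetric $T\subseteq\cS$, there are colorings with arbitrarily small
remainder in which no colored point with infinite $T$-orbit has the same
color as all of its $T$-neighbors.

\begin{thmA}[Uniform CFW without small boundaries]
For a regular uniform measure relation, the following are equivalent:
\begin{enumerate}
\item $(X,R,\mu)$ is amenable for every $\mu\in K$, and $R$ has the weak
coloring property;
\item for every finite symmetric $F\subseteq\cS$ and $\eps>0$, there is a
quasi-open $U$ with $c_K(X\setminus U)<\eps$ on which the $F$-graph has
components of bounded size;
\item $R$ has relation URP;
\item $R$ has a castle exhaustion;
\item $(D,M)$ has an AH Cartan model.
\end{enumerate}
\end{thmA}

Conditions (iii)--(v) are explained in Definitions~\ref{def:block}
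and~\ref{def:castle}. A castle exhaustion is an increasing sequence of
finite subrelations, with quasi-open matrix coordinates and finite
holonomy groups, that approximates $R$ uniformly over $K$.

For split models the only obstruction is of Borsuk--Ulam type. The
relation has the \emph{small coincidence property} if, for every
$s\in\cS$,
\begin{equation}\label{eq:SCP}
 \inf_{f\in\mathrm C(X,\mathbb R)}
 c_K\{x\in\dom s: sx\ne x,\ f(sx)=f(x)\}=0 .
\end{equation}
This condition involves one chart at a time, and it places no
restriction on the level sets of $f$.

\begin{thmB}[Split models]
For a regular uniform measure relation, the following are equivalent:
\begin{enumerate}
\item $(X,R,\mu)$ is amenable for every $\mu\in K$, and $R$ has the small
coincidence property;
\item $R$ has split relation URP;
\item $R$ has an exhaustion by split castles;
\item $(D,M)$ has an AH Cartan model with split blocks.
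\end{enumerate}
\end{thmB}

The same proof decides when the finite subrelations can be described by
projections of $D$. Condition (RF) of \cite[Definition~9.1]{EN} asks, for
finitely many admissible maps $s$ and $\eps>0$, for a subrelation $S$
with classes of bounded size, generated by finitely many admissible maps,
such that $c_K\{x\in\dom s:(sx,x)\notin S\}<\eps$ for each $s$.

\begin{thmC}[Regular finite cuts]
A regular uniform measure relation satisfies \textup{(RF)} if and only if
it is measurewise amenable and has the weak coloring property with
regular color sets. It has an exhaustion by regular split castles if and
only if it is measurewise amenable and \eqref{eq:SCP} holds with $f$
ranging over the real elements of $D$ with finite spectrum.
\end{thmC}

SBP implies the last condition, so Theorem~C contains the main
implication of \cite[Theorem~A]{EN}; see Remark~\ref{rem:SBP}. For actions
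we obtain the following consequence.

\begin{corD}
Let a countable amenable group $\Gamma$ act freely on a compact
metrizable space $X$, and let $K$ consist of all invariant probability
measures. The action has URP if and only if its orbit relation has split
relation URP, if and only if
\[
 \inf_{f\in\mathrm C(X,\mathbb R)}c_K\{x:f(gx)=f(x)\}=0
 \qquad(g\in\Gamma,\ g\neq e).
\]
If $\Gamma$ is torsion-free, these conditions are also equivalent to
relation URP. There is a free action of $\mathbb Z$ whose orbit relation
does not have relation URP.
\end{corD}

The last assertion answers the question of Elliott and Niu negatively.
Its example is the known aperiodic system without the marker property
\cite{TTY,Shi}.

There are two steps in the construction of castles.
Section~\ref{sec:colors} makes the number of colors independent of the
remainder. Section~\ref{sec:greedy} then runs a greedy procedure whose
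range is fixed before the remainder is chosen. This division of the
problem is taken from Naryshkin's proof~\cite{Nar}. Greedy removal of sets
with small boundary goes back to \cite{CFW,OW}; see also~\cite{Kai}.
Theorem~A has an additional difficulty: a monochromatic finite orbit
must be kept whole, and the size of such orbits can grow as the remainder
shrinks. We handle this by choosing tiles canonically, as minimizers of a
submodular function, and by using finitely many scales in decreasing
order.

Section~\ref{sec:prelim} fixes the framework. Section~\ref{sec:AH} nests
the castles, Section~\ref{sec:main} proves Theorems~A--C, and
Section~\ref{sec:actions} treats actions.

\section{Quasi-open sets and castles}\label{sec:prelim}

\subsection{Regular relations and homogeneous blocks}

We recall the setting of \cite[Section~3]{EN}. The relation $R$ is a
countable Borel equivalence relation on a compact metrizable space $X$,
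and $K$ is a nonempty compact convex set of $R$-invariant probability
measures. We call $c_K(A)$ the \emph{capacity} of $A$, and call $A$
\emph{null} if $c_K(A)=0$. Saturations of null sets are null, so
countably many identities may always be assumed to hold everywhere on an
invariant conull set.

The algebra $D$ consists of the bounded Borel functions, modulo null
sets, that are limits of bounded sequences in $\mathrm C(X)$ for
$\norm d_{2,K}=\sup_{\mu\in K}\norm d_{L^2(\mu)}$. A set is
\emph{regular} if its indicator is in $D$. The atlas $\cS$ is a countable
family of Borel partial bijections, called \emph{charts}, whose graphs
cover $R$. It contains $\id$ and is closed under composition and
inversion. Domains, ranges, and coincidence sets of charts are regular,
and $d\circ s\in D$ for $d\in D$ and $s\in\cS$. Pullbacks are always
extended by zero. A Borel partial bijection with graph in $R$ is
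\emph{admissible} if its domain, its range, and its coincidence sets with
the charts are regular. Write $\sP$ for the set of admissible maps.

We use the following facts from
\cite[Lemma~2.2, Proposition~3.9, Corollary~3.10, and Section~5]{EN}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D$ is a commutative $\mathrm C^*$-algebra, closed under bounded
$\norm\cdot_{2,K}$-limits. For $d\in D$, the function
$\mu\mapsto\int d\,d\mu$ is continuous on $K$.
\item $\sP$ is closed under composition, inversion, and restriction to
regular sets. Its pullbacks preserve $D$ and its coincidence sets are
regular. Outside a set of arbitrarily small capacity, an admissible map
agrees at each point with one of finitely many charts.
\item $D$ is maximal abelian in the $\mathrm C^*$-algebra $M$, with a
faithful expectation $\EE\colon M\to D$. The space $M$ is separable for
$\norm a_{2,K}=\|\EE(a^*a)^{1/2}\|_{2,K}$. Each $s\in\sP$ has a partial
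isometry $v_s\in M$, with $v_sv_t=v_{st}$, $v_s^*=v_{s^{-1}}$,
$v_s^*dv_s=d\circ s$, and $\EE(v_s)=1_{\{sx=x\}}$. The elements $v_sd$,
$s\in\cS$, $d\in D$, span a $\norm\cdot_{2,K}$-dense subspace.
\item For each $\mu\in K$, the algebra $M$ is represented in the
Feldman--Moore algebra of $(R,\mu)$. There $a\in M$ is a matrix $a(y,x)$
on $R$, with $a(sx,x)=\EE(v_s^*a)(x)$.
\end{enumerate}

Let $\pi\colon Y\to Z$ be a finite covering of a finite-dimensional
locally compact metrizable space. Let $L$ be a Hermitian line bundle on
$Y$ such that $\pi_*L$ is a summand of a trivial bundle. The sections of
$\operatorname{End}(\pi_*L)$ vanishing at infinity form a homogeneous
algebra, with a canonical expectation onto its diagonal $\mathrm C_0(Y)$.

\begin{defn}\label{def:block}
A \emph{block} is a $\mathrm C^*$-subalgebra $H\subseteq M$ identified
with a finite direct sum of such algebras, so that $\EE|_H$ is the
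canonical expectation and $H$ is generated by compactly supported
bisection sections that normalize $D$. It is \emph{split} if every summand
is $\mathrm M_r(\mathrm C_0(Z))$ with its standard diagonal. The relation
has \emph{(split) relation URP} if every finite subset of $M$ can be
approximated arbitrarily well in $\norm\cdot_{2,K}$ from a (split) block
\cite[Definition~16.11 and Theorem~16.13]{EN}. An \emph{AH Cartan model}
is an increasing sequence of blocks whose union is
$\norm\cdot_{2,K}$-dense in $M$.
\end{defn}

For an AH Cartan model, let $B$ be the norm closure of the union. Then
$B\cap D=\EE(B)$ is $\norm\cdot_{2,K}$-dense in $D$, and hence maximal
abelian in $B$. It contains an approximate unit of $B$, and its
normalizers generate $B$. Thus $B\cap D$ is Cartan in the inductive limit
$B$. As in \cite{EN}, blocks need not be unital.

\subsection{Quasi-open sets}

Quasi-open sets include the regular sets and the sets $d^{-1}(O)$, for
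real $d\in D$ and open $O\subseteq\mathbb R$. They are closed under finite
unions, finite intersections, and images under admissible maps.

\begin{lem}\label{lem:qo}
Let $U,U',U_1,U_2,\ldots$ be quasi-open.
\begin{enumerate}
\item If the $U_n$ increase and $c_K(X\setminus\bigcup_nU_n)<\delta$, then
$c_K(X\setminus U_n)<\delta$ for some $n$.
\item If $c_K(X\setminus U)<\delta$, there is $h\in D$ with
$0\le h\le1$, $\{h>0\}=U$, and $c_K\{h\ne1\}<\delta$. We call $h$ a
\emph{cutoff} for $U$. For regular $U$ we take $h=1_U$.
\item If $\sum_nc_K(X\setminus U_n)<\infty$, then $\bigcap_nU_n$ is
quasi-open. It is regular if every $U_n$ is regular.
\item If $U\cap U'=\varnothing$ and $d\in D$ vanishes off $U\cup U'$, then
$d1_U\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $U=\{g>0\}$ with $g\in D_+$. Since $\min\{1,ng\}$ increases to
$1_U$, the function $\mu\mapsto\mu(X\setminus U)$ is upper
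semicontinuous. In (i), the sets $\{\mu:\mu(X\setminus U_n)<\delta\}$ are
therefore an increasing open cover of $K$. One of them is $K$, and the
supremum is attained. For (ii), apply (i) to the sets $\{g>1/n\}$ and take
$h=\min\{1,ng\}$.

For (iii), choose cutoffs $h_n$ with $\sum_nc_K\{h_n\ne1\}<\infty$. Their
partial products converge in $\norm\cdot_{2,K}$ to some $h\in D$. By
Borel--Cantelli, outside a null set only finitely many factors differ
from $1$. Hence $\{h>0\}=\bigcap_nU_n$, and $h$ is a projection if all the
$h_n$ are.

For (iv), write $U'=\{g'>0\}$. The difference $|d1_U-d\min\{1,ng\}|$ is at
most $|d|(1-\min\{1,n(g+g')\})$. These elements of $D$ decrease to zero,
so they tend to zero in $\norm\cdot_{2,K}$ by Dini's theorem.
\end{proof}

\subsection{Castles}

\begin{defn}\label{def:castle}
A \emph{tower} consists of a quasi-open base $V$, a finite group $G$ acting
freely on $V$ by restrictions of admissible maps, and maps
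$t_1=\id,t_2,\ldots,t_k\in\sP$ defined on $V$. Its \emph{levels} are the
sets $t_iV$. Its \emph{tiles} are the sets $\{t_igx:i\le k,\ g\in G\}$,
for $x\in V$. Its \emph{moves} are the admissible maps $t_jgt_i^{-1}$.

A \emph{castle} $\cC$ is a finite family of towers whose levels are
pairwise disjoint. It is \emph{split} if all its groups are trivial, and
\emph{regular} if its bases are regular. Let $S_\cC$ be the equivalence
relation on the union of the levels whose classes are the tiles. For
$s\in\sP$ put
\[
 O(s,\cC)=\{x\in\dom s:(sx,x)\in S_\cC\},\qquad
 e(s,\cC)=c_K\bigl(\dom s\setminus O(s,\cC)\bigr).
\]
A \emph{castle exhaustion} is a sequence $(\cC_n)$ with
$S_{\cC_n}\subseteq S_{\cC_{n+1}}$ and $e(s,\cC_n)\to0$ for every
$s\in\sP$.
\end{defn}

The set $O(s,\cC)$ is the disjoint union, over the towers and over
$i,j,g$, of the quasi-open sets
\begin{equation}\label{eq:pieces}
 t_iV\cap\{x:sx=t_jgt_i^{-1}x\}.
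\end{equation}
The number $e(\id,\cC)$ is the capacity of the complement of the levels.
For a castle exhaustion, $\bigcup_nS_{\cC_n}=R$ on an invariant conull
set.

\begin{lem}[Finite holonomy]\label{lem:holonomy}
Let $S\subseteq R$ be an equivalence relation on a finite disjoint union
of quasi-open sets $V_\alpha$. Suppose there are admissible maps
$t_{\alpha,1}=\id,\ldots,t_{\alpha,r_\alpha}$ such that, for each
$x\in V_\alpha$, the points $t_{\alpha,i}x$ list the $S$-class of $x$
without repetition. Then $S=S_\cC$ for a castle $\cC$. It is regular if the
$V_\alpha$ are regular, and split if each class meets each $V_\alpha$ at
most once.
\end{lem}

\begin{proof}
The \emph{type} of $x\in V_\alpha$ consists of $\alpha$, the indices
$\alpha_i$ with $t_{\alpha,i}x\in V_{\alpha_i}$, and the table $k(i,j)$
defined by $t_{\alpha_i,j}t_{\alpha,i}x=t_{\alpha,k(i,j)}x$. There are
finitely many types, and the points of each type form a quasi-open set.

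The type of $x$ describes all the listings of its class, so it determines
the type of $t_{\alpha,i}x$. Thus $t_{\alpha,i}$ maps the type set $V$ of
$x$ into a single type set $V'$. It is onto $V'$, because the tables show
that $t_{\alpha_i,j}$, with $k(i,j)=1$, is an inverse. The maps
$t_{\alpha,i}|_V$ with $V'=V$ are closed under composition, again by the
table. They form a finite group $G$ acting freely on $V$, and its orbits
are the intersections of the classes with $V$.

Call two types linked if they occur in a common class. This is an
equivalence relation on types. In each linkage class choose one type set
$V$, and for each type set $V'$ linked to it choose one of the bijections
$t_{\alpha,i}\colon V\to V'$, taking the identity when $V'=V$. These data
are the required towers. The last assertions follow from the
construction.
\end{proof}

\section{Colorings with a bounded number of colors}\label{sec:colors}

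The next lemma plays the role of the cover reduction in \cite{Nar}. Its
function $\ell$ is modelled on the stopping-time function
of~\cite[Section~3]{Lin}.

\begin{lem}[Four colors]\label{lem:four}
Let $t\in\sP$ and let $f\in D$ be real. Put $\Delta=f\circ t-f$ on
$\dom t$ and $\Delta=0$ elsewhere, and let $E=\{1\le|\Delta|<2\}$. There
is a coloring with four colors and remainder at most $3c_K(E)$ such that
$|\Delta(x)|<1$ whenever $x$ and $tx$ have the same color. It is regular
if $f$ has finite spectrum.
\end{lem}

\begin{proof}
Put $u=\min\{1,(\Delta-1)_+\}$ and choose an integer $k>2\norm f$. Since
$f(tx)>f(x)+1$ whenever $u(x)>0$, the product $\prod_{i<k}u\circ t^i$ is
zero. Define elements of $D$ by
\[
 \ell=\sum_{j=1}^k\prod_{i=0}^{j-1}u\circ t^i,\qquad
 w=\cos\Bigl(\pi\Bigl(1-\frac1{2k}\Bigr)\ell\Bigr).
\]
Then $\ell=u\,(1+\ell\circ t)$.

Following $t$ from each point until $u<1$ partitions $X$ into \emph{runs}
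$x_0,\ldots,x_p$, with $p<k$, $u(x_0)<1$, and $u(x_j)=1$, $tx_j=x_{j-1}$
for $j\ge1$. On a run, $\ell(x_j)=\ell(x_0)+j$. Therefore
\[
 w(x_j)=(-1)^j\cos\Bigl(\theta-\frac{\pi j}{2k}\Bigr),\qquad
 \theta=\pi\Bigl(1-\frac1{2k}\Bigr)\ell(x_0).
\]
Call $x$ \emph{defective} if $w(x)=0$, or if $u(x)=1$ and
$w(x)w(tx)\ge0$. The angles in the last formula lie in an interval of
length less than $\pi/2$, which contains at most one zero of the cosine.
So a run has at most two defective points. If $u(x_0)=0$, then
$\theta=0$, all the cosines are positive, and there are none. By
invariance, the defective points have $\mu$-measure at most
$2\mu\{1<\Delta<2\}$ for each $\mu\in K$.

Construct $w'$ in the same way from $-f$. Color the quasi-open set
\[
 \{ww'\ne0\}\cap\bigl(\{|\Delta|<1\}\cup\{w\cdot(w\circ t)<0\}
 \cup\{w'\cdot(w'\circ t)<0\}\bigr)
\]
by the signs of $w$ and $w'$. An uncolored point is in $E$ or is defective
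for $w$ or $w'$, which gives the bound on the remainder. If $x$ and $tx$
have the same color, both products are positive at $x$, so
$|\Delta(x)|<1$. If $f$ has finite spectrum, so do all the functions used.
\end{proof}

\begin{lem}\label{lem:proper}
Let $s\in\cS$ and $\delta>0$. Suppose that $f\in D$ is real and
\[
 c_K\{x\in\dom s:sx\ne x,\ f(sx)=f(x)\}<\delta.
\]
Then some continuous real function satisfies this inequality with
$3\delta$ in place of $\delta$. There is also a coloring with four colors
and remainder less than $4\delta$ in which $x$ and $sx$ never have the
same color when $sx\ne x$. It is regular if $f$ has finite spectrum.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:qo}(i), after multiplying $f$ by a large constant, the
set $E'=\{x\in\dom s:sx\ne x,\ |f(sx)-f(x)|\le2\}$ has capacity less than
$\delta$. Its complement is quasi-open. Any continuous real $f'$ with
$c_K\{|f-f'|\ge1\}<\delta$ proves the first assertion. For the second,
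restrict the coloring of Lemma~\ref{lem:four} to $X\setminus E'$.
\end{proof}

\begin{lem}\label{lem:weak}
Assume the weak coloring property, and let $T\subseteq\cS$ be finite and
symmetric. For every $\delta>0$ there are an integer $m$ and a coloring
with $4^{|T|}$ colors and remainder less than $\delta$, with the following
property. If a colored point has the same color as all of its
$T$-neighbors, then its $T$-orbit has at most $m$ points. The coloring is
regular if the weak colorings can be chosen regular.
\end{lem}

\begin{proof}
Take a weak coloring $U_1,\ldots,U_p$ for $T$ with remainder less than
$\delta'$, and a cutoff $h$ for $\bigcup_iU_i$ with
$c_K\{h\ne1\}<\delta'$. By Lemma~\ref{lem:qo}(iv), $f=2\sum_ii\,h1_{U_i}$
belongs to $D$. Let $E'$ consist of the points $x$ such that $h\ne1$ at $x$
or at one of its $T$-neighbors. Then $c_K(E')<(|T|+1)\delta'$. For
$x\notin E'$, the differences $f(tx)-f(x)$, $t\in T$, are even integers.
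If the $T$-orbit of $x$ is infinite, they are not all zero.

The points whose $T$-orbit has at most $m$ elements form a regular set,
since this is decided by words of length at most $m$. Let $Y_m$ be the
union of this set and the sets $\{x\in\dom t:|f(tx)-f(x)|>1\}$, $t\in T$.
The $Y_m$ are quasi-open and increase, and their union contains
$X\setminus E'$. Choose $m$ with $c_K(X\setminus Y_m)<(|T|+1)\delta'$.

Take the common refinement, over $t\in T$, of the colorings of
Lemma~\ref{lem:four} for $t$ and $f$, and restrict it to $Y_m$. Its
remainder is at most $(3|T|+1)(|T|+1)\delta'$, which is less than $\delta$
for small $\delta'$. If $x$ has the same color as all its $T$-neighbors,
then all the differences at $x$ have modulus less than $1$. Since
$x\in Y_m$, its orbit has at most $m$ points.
\end{proof}

\section{Castles from amenability}\label{sec:greedy}

In this section $(X,R,\mu)$ is amenable for every $\mu\in K$. Fix
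$\eta>0$ and a finite symmetric $F\subseteq\cS$ containing $\id$. Distances
refer to the $F$-graph, and $F^n$ is the set of products of $n$ elements of
$F$.

For finite $A\subseteq X$, a \emph{boundary pair} of $A$ is a pair $(y,s)$,
with $s\in F$ and $y\in\dom s$, such that exactly one of $y,sy$ lies in
$A$. Let $\partial A$ be the number of boundary pairs. This function is
submodular:
$\partial(A\cup A')+\partial(A\cap A')\le\partial A+\partial A'$.

\subsection{A uniform isoperimetric estimate}

\begin{lem}\label{lem:iso}
There is an integer $\rho\ge1$ with the following property. If
$Z\subseteq X$ is Borel and $\partial A\ge\eta|A\cap Z|$ for every finite
set $A$ of diameter at most $\rho$, then $c_K(Z)\le\eta$.
\end{lem}

\begin{proof}
Fix $\mu\in K$. By \cite{CFW}, there is a Borel subrelation $S$ with finite
classes such that $2\sum_{s\in F}\mu\{x\in\dom s:(sx,x)\notin S\}<\eta^2$.
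Split its classes into connected components, and split the very large
components into singletons. We may thus assume that the classes are
connected and have at most $n$ points.

Let $\tau=(w_1,\ldots,w_r)$ range over the tuples in $F^n$ with $r\le n$.
On the regular set $P_\tau$ where the $w_ix$ are defined and distinct,
write $\tau x=\{w_1x,\ldots,w_rx\}$. The function
$x\mapsto\partial(\tau x)$ on $P_\tau$ belongs to $D$. For bounded Borel
functions $a_\tau\ge0$ vanishing off $P_\tau$, put
\[
 m_a=\sum_\tau\sum_ia_\tau\circ w_i^{-1},\qquad
 \Theta(a,\nu)=\eta\int|1-m_a|\,d\nu
   +\sum_\tau\int a_\tau(x)\,\partial(\tau x)\,d\nu(x).
\]
Partition a Borel transversal of $S$ into sets on each of which the class
of $x$ is $\tau x$ for one $\tau$. Their indicators give $m_a=1$ and
$\Theta(a,\mu)<\eta^2$. By approximation in $L^1(\mu)$, this inequality
also holds for some family with $a_\tau\in D$. For that family
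$\Theta(a,\cdot)$ is continuous, so $\Theta(a,\nu)<\eta^2$ for all $\nu$
in a neighborhood of $\mu$ in $K$.

If $Z$ satisfies the hypothesis with $\rho\ge2n$, then for such $\nu$
invariance gives
\[
 \eta\,\nu(Z)\le\eta\int|1-m_a|\,d\nu
 +\sum_\tau\int a_\tau(x)\,\eta|\tau x\cap Z|\,d\nu(x)
 \le\Theta(a,\nu)<\eta^2.
\]
Cover $K$ by finitely many of these neighborhoods, and let $\rho$ be twice
the largest $n$ that occurs.
\end{proof}

\subsection{A greedy procedure with several scales}

Fix $\rho$ as in Lemma~\ref{lem:iso}. The \emph{clusters} of a coloring are
the classes of the equivalence relation on the colored points generated by
pairs of the same color at distance at most $2\rho$. Write $Q^\rho$ for the
$\rho$-neighborhood of a cluster $Q$. Distinct clusters of one color have
disjoint $\rho$-neighborhoods.

\begin{prop}\label{prop:greedy}
Let $c_1,\ldots,c_N$ be colorings with at most $q$ colors each and with
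remainders $\delta_1,\ldots,\delta_N$. Let $m_0,\ldots,m_{N-1}$ be positive
integers, and put
\[
 \lambda_k=2\rho(m_{k-1}+1),\qquad r_k=q(\lambda_1+\cdots+\lambda_k).
\]
Suppose that each point colored by all the $c_k$ lies, for some $k$, in a
$c_k$-cluster with at most $m_{k-1}$ points. Then there is a castle $\cC$
with
\begin{equation}\label{eq:greedy}
 e(s,\cC)\le2\eta+2\sum_{k=1}^N|F|^{2r_k}\delta_k\qquad(s\in F).
\end{equation}
It is regular if the colorings are regular. It is split if $N=1$ and all
clusters are singletons.
\end{prop}

\begin{proof}
Starting from $Z=X$, we remove tiles from $Z$ in rounds
$k=N,N-1,\ldots,1$, in this order. Each round has $q$ steps. In step $i$ of
round $k$, consider every $c_k$-cluster $Q$ of color $i$ with at most
$m_{k-1}$ points. The function
\[
 \phi(A)=\partial A-\eta|A\cap Z|,\qquad A\subseteq Q^\rho,
\]
is submodular, so a union of minimizers is a minimizer. Let $A_Q$ be the
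largest minimizer. Remove the sets $P_Q=A_Q\cap Z$ from $Z$, simultaneously
for all these $Q$. The nonempty sets $P_Q$ are the tiles of round $k$. All
tiles are pairwise disjoint. Let $Z_*$ be what remains after the last
round.

\emph{The remaining set.}
Let $Z'$ consist of the points of $Z_*$ colored by every $c_k$. Suppose
that $A$ has diameter at most $\rho$ and contains a point of $Z'$. That
point lies in a cluster $Q$ considered at some step, and
$A\subseteq Q^\rho$. With $Z$ as at the beginning of that step,
\[
 0\le\phi(A_Q\cup A)-\phi(A_Q)
 \le\partial A-\eta|(A\setminus A_Q)\cap Z|
 \le\partial A-\eta|A\cap Z'|.
\]
Lemma~\ref{lem:iso} gives $c_K(Z')\le\eta$. Hence
$c_K(Z_*)\le\eta+\sum_k\delta_k$.

\emph{The cut edges.}
Since $\phi(A_Q)\le\phi(\varnothing)=0$, we have
$\partial A_Q\le\eta|P_Q|$. Let each boundary pair of $A_Q$ distribute a
unit of mass evenly over $P_Q$. Every point receives at most $\eta$. By
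invariance, for $s\in F$ and $\mu\in K$, the set of $y$ such that $(y,s)$
is a boundary pair of some $A_Q$ has measure at most $\eta$.

Suppose that $y\in\dom s\setminus Z_*$ and that $y,sy$ are not in a common
tile. At the first step that removes one of them, say into $P_Q$, the
other is in $Z\setminus P_Q$ and hence outside $A_Q$. So $(y,s)$ is a
boundary pair of $A_Q$. Consequently the set of $y\in\dom s$ for which
$y,sy$ are not in a common tile has capacity at most
$2\eta+\sum_k\delta_k$.

\emph{Locality.}
Consider one step of round $k$. Whether $x$ is removed, and its tile if it
is, depend only on the $F$-labelled graph, the coloring $c_k$, and the
current set $Z$ within distance $\lambda_k$ of $x$. The tile also lies
within that distance. Here it matters that $A_Q$ involves no arbitrary
choice. By induction on the steps, whether $x$ lies in a tile of round
$k$, and that tile, depend only on the labelled graph within distance
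$r_N$ of $x$ and on the colorings $c_j$, $j\ge k$, within distance $r_j$
of $x$.

Retain a tile of round $k$ if, for every $j\ge k$, all points within
distance $r_j$ of the tile are colored by $c_j$. Every point of a discarded
tile is within distance $2r_j$ of a point not colored by $c_j$, for some
$j$. The discarded tiles therefore have total capacity at most
$\sum_j|F|^{2r_j}\delta_j$.

Order the words in $F$, with the empty word first. For $x$ in a retained
tile, record the round $k$, the $c_k$-color of $x$, and the list of the
first words, among those of length at most $\lambda_k$, that lead from $x$
to the points of its tile. There are finitely many records. By locality,
the points with a given record form a finite union of sets of the
following kind: one prescribes the domains and coincidences of finitely
many words, and prescribes a color for finitely many points $wx$. No point
is required to be uncolored, because the tile is retained. These sets are
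quasi-open, and they are regular if the colorings are.

Lemma~\ref{lem:holonomy} now gives a castle whose tiles are the retained
tiles, and \eqref{eq:greedy} follows. If $N=1$ and all clusters are
singletons, each tile has diameter at most $2\rho$. The points of a
retained tile then have distinct colors, so the castle is split.
\end{proof}

\subsection{Choice of the scales}

\begin{prop}\label{prop:castles}
If $R$ has the weak coloring property, there is a castle $\cC$ with
$e(s,\cC)\le4\eta$ for all $s\in F$. If $R$ has the small coincidence
property, there is a split castle with this property. The castles can be
chosen regular under the corresponding hypotheses of Theorem~C.
\end{prop}

\begin{proof}
Put $W=F^{2\rho}$. Under the small coincidence property, take the common
refinement of the colorings of Lemma~\ref{lem:proper} for $s\in W$. It has
$q=4^{|W|}$ colors, its clusters are singletons, and its remainder can be
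made arbitrarily small. Apply Proposition~\ref{prop:greedy} with $N=1$ and
$m_0=1$.

Now assume the weak coloring property. Let $c$ be the common refinement of
the colorings of Lemma~\ref{lem:weak} for all symmetric $T\subseteq W$, and
let $m$ be the largest of their bounds. On the quasi-open set where every
defined point $wx$, $w\in W$, is colored by $c$, put
\[
 T'(x)=\{w\in W:x\in\dom w,\ c(wx)=c(x)\},\qquad
 T(x)=T'(x)\cap T'(x)^{-1}.
\]
Color $x$ by the pair $(c(x),T'(x))$. The number of colors is bounded by a
constant $q$ depending only on $|W|$, and the remainder can be made
arbitrarily small. By Lemma~\ref{lem:weak}, the $T(x)$-orbit of $x$ has at
most $m$ points. If $y=wx$ has the same new color as $x$, with $w\in W$,
then $w\in T'(x)$ and $w^{-1}\in T'(y)=T'(x)$. Thus $w\in T(x)=T(y)$. It
follows that the cluster of $x$ is contained in its $T(x)$-orbit.

The bound $m$ depends on the remainder, so we use this construction
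$N=2^{|W|}+1$ times. Put $m_0=1$. Once $m_0,\ldots,m_{k-1}$ have been
chosen, the number $r_k$ is determined. Choose a coloring $c_k$ as above
with $|F|^{2r_k}\delta_k<\eta/N$. Write $T_k(x)$ for its sets $T(x)$, and
choose its bound $m_k$ larger than $m_{k-1}$.

Suppose that $x$ is colored by every $c_k$, and that for each $k$ its
$c_k$-cluster has more than $m_{k-1}$ points. The size of the
$T_k(x)$-orbit of $x$ then lies in $(m_{k-1},m_k]$. These intervals are
disjoint, so $T_1(x),\ldots,T_N(x)$ are distinct subsets of $W$. This is
impossible. Proposition~\ref{prop:greedy} therefore applies and gives the
castle. All the constructions preserve regularity of the colorings.
\end{proof}

\section{Nested castles and AH Cartan models}\label{sec:AH}

\begin{prop}\label{prop:AH}
Suppose that for every finite $F\subseteq\cS$ and $\eps>0$ there is a
castle $\cC$ with $e(s,\cC)<\eps$ for $s\in F$. Then $R$ has a castle
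exhaustion and $(D,M)$ has an AH Cartan model. If the given castles are
split, so are the exhaustion and the model. If they are regular and
split, so is the exhaustion.
\end{prop}

\begin{proof}
By fact (b) of Section~\ref{sec:prelim}, the hypothesis extends to finite
sets $F\subseteq\sP$. Fix a sequence $f_1,f_2,\ldots$ in $\mathrm C(X)$
that separates points. Given a castle, replace each base $V$ by the
$G$-invariant quasi-open set of $x\in V$ such that
\begin{equation}\label{eq:spaced}
 \sum_{l\le p}|f_l(gx)-f_l(g'x)|^2>1/p\qquad(g\ne g'\text{ in }G).
\end{equation}
These sets increase to $V$ as $p\to\infty$. By Lemma~\ref{lem:qo}(i), the
required inequalities $e(s,\cC)<\eps$ persist for large $p$. We may thus
assume that each castle satisfies \eqref{eq:spaced} on its bases for some
$p$. Split castles are unchanged.

\emph{Nesting.}
Enumerate the atlas as $s_1=\id,s_2,\ldots$. Choose castles $\cC_n$
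successively so that the sum of $e(s,\cC_n)$, over $s_1,\ldots,s_n$ and
the moves of $\cC_{n-1}$, is less than $2^{-n}$. Let $O_n$ be the union of
the tiles of $\cC_n$ that are contained in tiles of $\cC_{n+1}$. On a level
$t_iV$, it is the intersection of the sets $O(t_jgt_i^{-1},\cC_{n+1})$. So
$O_n$ is quasi-open and $c_K(X\setminus O_n)<2^{1-n}$.

By Lemma~\ref{lem:qo}(iii), $U_n=\bigcap_{m\ge n}O_m$ is quasi-open. A
point lies in $U_n$ exactly when it has a tile in every $\cC_m$, $m\ge n$,
and these tiles increase. Hence $U_n$ is a union of tiles of $\cC_n$.
Replace each base $V$ of $\cC_n$ by $V\cap U_n$. The relations $S_{\cC_n}$
now increase, and $e(s_j,\cC_n)<2^{-n}+2^{2-n}$ for $j\le n$. By fact (b),
this is a castle exhaustion. Splitness and regularity are preserved.

\emph{The algebra of a castle.}
For a tower, let $I$ be the ideal of elements of $D$ that vanish off $V$.
The operators
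\[
 v_{t_i}v_g\,d\,v_{t_j}^*\qquad(d\in I,\ g\in G)
\]
normalize $D$ and span a homomorphic image of $\mathrm M_k(I\rtimes G)$.
Since the levels are disjoint and $G$ acts freely, this homomorphism
intertwines the canonical expectation with $\EE$. It is therefore
injective. Let $\cA(\cC)\subseteq M$ be the direct sum of these algebras
over the towers of $\cC$.

If $d\in D$ vanishes off $O(s,\cC)$, then $v_sd\in\cA(\cC)$. Indeed,
Lemma~\ref{lem:qo}(iv) splits $d$ into elements of $D$ that vanish off the
sets \eqref{eq:pieces}. For each such element,
$v_sd=v_{t_j}v_g(d\circ t_i)v_{t_i}^*$. Conversely, each spanning operator
of $\cA(\cC)$ has the form $v_sd$, with $s$ a move and $d$ vanishing off
$O(s,\cC)$. It follows that $\cA(\cC_n)\subseteq\cA(\cC_{n+1})$.

For $s\in\cS$ and $d\in D$, let $h$ be a cutoff for
$O(s,\cC_n)\cup(X\setminus\dom s)$. Then $v_sdh\in\cA(\cC_n)$ and
$\norm{v_sd-v_sdh}_{2,K}^2\le\norm d^2c_K\{h\ne1\}$. Thus
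$\bigcup_n\cA(\cC_n)$ is dense in $M$. Choose $b_n\in\cA(\cC_n)$ so that
$\{b_n:n\ge1\}$ is dense.

\emph{Finite-dimensional bases.}
As in the proof of \cite[Theorem~16.6]{EN}, we pass to finitely generated
coefficient algebras. Start with $B_0=0$, and suppose that
$B_{n-1}\subseteq\cA(\cC_n)$ is finitely generated. For a tower of
$\cC_n$, list the finitely many coefficients $d_\nu\in I$ of $b_n$ and of
the generators of $B_{n-1}$. Put $\chi=\sum_{\nu,g}|d_\nu\circ g|$, a
$G$-invariant element of $I$. Let $J\subseteq I$ be the
$\mathrm C^*$-algebra generated by the $G$-translates of $\chi$, the
$d_\nu$, and the $\chi f_l$, $l\le p$. Then $J=\mathrm C_0(Y_0)$ for a
locally compact subset $Y_0$ of a Euclidean space.

Every generator is bounded in modulus by a multiple of $\chi$, so $\chi>0$
on $Y_0$. By \eqref{eq:spaced},
\[
 \sum_{l\le p}|(\chi f_l)\circ g-\chi f_l|^2\ge\chi^2/p
 \qquad(g\in G,\ g\ne e),
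\]
so $G$ acts freely on $Y_0$. Hence $\mathrm M_k(J\rtimes G)$ is the
homogeneous algebra of the finite covering
$Y_0\times\{1,\ldots,k\}\to Y_0/G$, with the trivial line bundle. The base
is separable, metrizable, and finite-dimensional, so its vector bundles
are summands of trivial bundles.

The direct sum $B_n$ of these algebras over the towers is a finitely
generated block. It is split if $\cC_n$ is split, and it contains
$B_{n-1}$ and $b_n$. The sequence $(B_n)$ is an AH Cartan model.
\end{proof}

\section{Uniform Connes--Feldman--Weiss without small boundaries}
\label{sec:main}

It remains to show that the hypotheses are necessary.

\begin{lem}\label{lem:bounded}
Relation URP implies condition \textup{(ii)} of Theorem~A.
\end{lem}

\begin{proof}
Choose a block $H$ and elements $b_s\in H$ with
$\norm{v_s-b_s}_{2,K}<\eps$ for $s\in F$. Put $\beta_s=\EE(v_s^*b_s)$, so
that $\norm{1_{\dom s}-\beta_s}_{2,K}<\eps$. Let $U$ be the set of $x$ such
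that $\beta_s(x)\ne0$ for every $s\in F$ defined at $x$. It is quasi-open,
and $c_K(X\setminus U)\le|F|\eps^2$.

Let $r\ge1$ bound the degrees of the coverings defining $H$. For
$a_0,\ldots,a_r\in H$ and $y\in Y$, the matrix $[\EE(a_i^*a_j)(y)]$ is the
Gram matrix of the vectors $a_i\xi$, where $\xi\in L_y$ is a unit vector.
These lie in a space of dimension at most $r$. Hence
\begin{equation}\label{eq:gram}
 \det\bigl[\EE(a_i^*a_j)\bigr]_{i,j=0}^r=0\quad\text{in }D.
\end{equation}

Choose a countable $*$-semigroup $\mathcal N\subseteq H$ of normalizers of
$D$ whose norm-closed span contains the $b_s$. Fix $\mu\in K$ and use the
matrices of fact (d), off an invariant $\mu$-null set. For
$a\in\mathcal N$, the matrix of $afa^*$ is diagonal for all $f$ in a
countable dense subset of $\mathrm C(X)$. Thus
$\sum_xa(y,x)f(x)\overline{a(y',x)}=0$ for $y\ne y'$ and all such $f$, and
so each column of $a$ has at most one nonzero entry. If
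$x\in U\cap\dom s$, then $b_s(sx,x)\ne0$. Hence $a(sx,x)\ne0$ for some
$a\in\mathcal N$.

Suppose that a component of $U$ contains distinct points
$x_0,\ldots,x_r$. Multiplying along paths gives
$a_1,\ldots,a_r\in\mathcal N$ such that the column of $a_i$ at $x_0$ is a
nonzero multiple of $\delta_{x_i}$. The element $a_0=a_1^*a_1$ has the same
property for $i=0$. The matrix $[\EE(a_i^*a_j)(x_0)]$ is then diagonal and
invertible, contrary to \eqref{eq:gram}. So, off a null set, the components
have at most $r$ points.
\end{proof}

\begin{lem}\label{lem:stagger}
Condition \textup{(ii)} of Theorem~A implies condition \textup{(i)}. If the
sets $U$ are regular, the weak colorings can be chosen regular.
\end{lem}

\begin{proof}
Apply (ii) with sets $F_n$ increasing to $\cS$ and $\eps=2^{-n}$. The
components of $U$, with singletons elsewhere, define finite Borel
subrelations $S_n$. By Borel--Cantelli, the relations $\bigcap_{m\ge n}S_m$
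increase to $R$ off a null set. So $R$ is hyperfinite, and hence amenable,
for every $\mu\in K$.

Now apply (ii) to a finite symmetric set $T$. Let $n$ bound the sizes of
the components, and let $h$ be a cutoff for $U$ with $c_K\{h\ne1\}<\eps$.
For the words $w$ in $T$ of length less than $n$, choose \emph{pairwise
disjoint} finite sets $\Theta_w\subseteq(0,1)$, each dividing $[0,1]$ into
intervals of length less than $1/(2n)$. Color $x$ if $h(x)>1/2$ and
$h(wx)\notin\Theta_w$ for every $w$ defined at $x$. Its color records which
$w$ are defined at $x$ and, for each of these, the component of
$[0,1]\setminus\Theta_w$ containing $h(wx)$. The color sets are quasi-open,
and they are regular if $h=1_U$. By invariance and disjointness, for
$\mu\in K$ the uncolored set has measure at most
\[
 \mu\{h\le1/2\}+\sum_w\mu\{h\in\Theta_w\}\le2\mu\{h\ne1\}<2\eps.
\]

Suppose that $x$ has the same color as all of its $T$-neighbors. If a word
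$wt$ of length at most $n$ is defined at $x$, then $w$ is defined at $tx$.
It is therefore defined at $x$, and $h(wtx)>h(wx)-1/(2n)$. By induction,
$h(\gamma x)>1/2-l/(2n)\ge0$ for every word $\gamma$ of length $l\le n$
defined at $x$. The ball of radius $n$ about $x$ is thus a connected subset
of $U$, and has at most $n$ points. Hence the $T$-orbit of $x$ is finite.
\end{proof}

\begin{lem}\label{lem:commutator}
Split relation URP implies the small coincidence property.
\end{lem}

\begin{proof}
Let $t$ be the restriction of $s\in\cS$ to $\{x:sx\ne x\}$. Choose a split
block $H$ and $b\in H$ with $\norm{v_t-b}_{2,K}<\eps$. On each summand
$\mathrm M_r(\mathrm C_0(Z))$, put $\chi(z)=\norm{b(z)}$ and
$f=\chi\operatorname{diag}(1,\ldots,r)$. This defines a real element
$f\in D$. Let $b^{(n)}\in H$ have zero diagonal and off-diagonal entries
\[
 b^{(n)}_{ij}=\frac{b_{ij}}{(i-j)(\chi+1/n)}.
\]
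Since $|b_{ij}|\le\chi$, the commutators $[f,b^{(n)}]$ converge in norm to
$b-\EE(b)$. As $t$ has no fixed points, $\EE(v_t^*\EE(b))=0$. Therefore, in
norm,
\[
 \EE(v_t^*b)=\lim_n\EE\bigl(v_t^*[f,b^{(n)}]\bigr)
 =\lim_n\,(f\circ t-f)\,\EE\bigl(v_t^*b^{(n)}\bigr).
\]
So $\EE(v_t^*b)$ vanishes on $\{x\in\dom t:f(tx)=f(x)\}$. Since
$\norm{1_{\dom t}-\EE(v_t^*b)}_{2,K}<\eps$, this set has capacity less than
$\eps^2$. Lemma~\ref{lem:proper} replaces $f$ by a continuous function.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
In Theorem~A, Propositions~\ref{prop:castles} and~\ref{prop:AH} give
(i)$\Rightarrow$(iv)$\Rightarrow$(v). The implication
(v)$\Rightarrow$(iii) is immediate. Lemmas~\ref{lem:bounded}
and~\ref{lem:stagger} give (iii)$\Rightarrow$(ii)$\Rightarrow$(i).

In Theorem~B, the split cases of the same propositions give
(i)$\Rightarrow$(iii)$\Rightarrow$(iv), and (iv) implies (ii). Finally,
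(ii) implies amenability by Theorem~A, and the small coincidence property
by Lemma~\ref{lem:commutator}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Under either pair of hypotheses, Proposition~\ref{prop:castles} gives
regular castles. Adding singleton classes off the levels gives (RF), by
fact (b). In the split case, Proposition~\ref{prop:AH} gives the
exhaustion.

Conversely, let $S$ be a subrelation as in (RF) for a finite symmetric
$F\subseteq\cS$. Finitely many admissible words list each $S$-class. Hence
the set $U$ of points whose $F$-neighbors all lie in their $S$-class is
regular. Its complement has small capacity, and its components lie in
$S$-classes. Apply Lemma~\ref{lem:stagger}.

An exhaustion by regular split castles gives (RF), and hence amenability.
Let $f$ take distinct constant values on the levels of one castle $\cC$ of
the exhaustion, and be zero elsewhere. It has finite spectrum, and the set
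in \eqref{eq:SCP} has capacity at most $e(s,\cC)$.
\end{proof}

\begin{rem}[The case of small boundaries]\label{rem:SBP}
Under SBP there are refining finite regular partitions that separate
points \cite[Proposition~4.2]{EN}. For $s\in\cS$, the set of $x\ne sx$ such
that $x$ and $sx$ lie in one cell decreases to a null set. Its capacity
tends to zero by Lemma~\ref{lem:qo}(i). A function numbering the cells
therefore verifies the last condition of Theorem~C, and amenability gives
(RF). The passage from (RF) and SBP to the AF conclusion is
\cite[Theorem~9.4]{EN}.
\end{rem}

\section{Free actions}\label{sec:actions}

The orbit relation of a free action has the regular atlas consisting of
the group elements and the empty map \cite[Example~3.2]{EN}. The action has
\emph{URP} if, for every finite $F\subseteq\Gamma$ and $\eps>0$, there are
finitely many open sets $V_a$ and finite sets $T_a\subseteq\Gamma$ with the
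following properties. The sets $tV_a$, $t\in T_a$, are pairwise disjoint,
the complement of their union has capacity less than $\eps$, and
$|gT_a\setminus T_a|<\eps|T_a|$ for $g\in F$; see \cite{Niu,Nar}.

\begin{proof}[Proof of Corollary D]
After translating the bases, URP towers form a split castle with
$e(g,\cC)<2\eps$ for $g\in F$. Proposition~\ref{prop:AH} then gives split
relation URP, and Theorem~B gives the small coincidence property.

Conversely, assume that property and use continuous functions in
Lemma~\ref{lem:proper}. All the color sets are then open, and the
construction of Section~\ref{sec:greedy} takes place on the whole of $X$.
For a finite set $F$ containing $e$, it gives split castles $\cC$ with open
bases $V_a$, finite sets $T_a\subseteq\Gamma$ as the maps $t_i$, and
arbitrarily small $e(g,\cC)$ for $g\in F$. By freeness and invariance,
\[
 \sum_a|gT_a\setminus T_a|\,\mu(V_a)\le e(g,\cC)
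 \qquad(g\in F,\ \mu\in K).
\]
Discard the towers with $|gT_a\setminus T_a|\ge\eps|T_a|$ for some $g\in F$.
Their levels have total capacity at most $\eps^{-1}\sum_{g\in F}e(g,\cC)$.
This proves URP.

Suppose that $\Gamma$ is torsion-free and that relation URP holds. For
$g\ne e$, all orbits of $T=\{g,g^{-1}\}$ are infinite. Theorem~A gives
colorings $c$ with arbitrarily small remainder in which no three points
$x,gx,g^2x$ have the same color. In the coloring by pairs $(c(x),c(gx))$,
the points $x$ and $gx$ never have the same color. Let $U_1,\ldots,U_p$ be
its color sets, let $h$ be a cutoff for their union, and put
$f=\sum_ii\,h1_{U_i}\in D$. Then $f(gx)\ne f(x)$ whenever $h(x)=h(gx)=1$.
By Lemma~\ref{lem:proper}, the small coincidence property holds.

Finally, there is an aperiodic homeomorphism of a compact metrizable space
without the marker property \cite{TTY}, \cite[Theorem~1.2]{Shi}. Since URP
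implies the marker property \cite[Section~3]{Nar}, this action of
$\mathbb Z$ does not have URP. Its orbit relation is amenable for every
invariant measure, but it does not have relation URP.
\end{proof}

\begin{rem}[Scope of the coincidence criterion]
The small coincidence property is strictly weaker than SBP. A minimal
homeomorphism of an infinite compact metrizable space has URP~\cite{Niu},
and it fails SBP when its mean dimension is positive~\cite{LW}.

Real functions cannot be replaced by plane-valued functions in
\eqref{eq:SCP}. Consider $z\mapsto-z$ on the circle, with all invariant
measures, as in \cite[Example~16.2]{EN}. The inclusion in the plane has no
coincidences. However, every continuous real function agrees at some
antipodal pair, and that pair carries an invariant measure.
\end{rem}

\section{Further questions and related work}

Split relation URP is invariant under uniform measure orbit equivalence
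\cite[Proposition~16.14]{EN}. By Corollary~D, the same holds for URP of
free actions of amenable groups with their full invariant families.

We do not decide whether every free \emph{minimal} action of an amenable
group has URP, a question posed in~\cite{Nar}. Corollary~D reduces it to
the coincidence sets of single group elements. Besides the cases in
\cite{KS,Nar}, URP is known for free actions whose ergodic measures form a
compact finite-dimensional space~\cite{ELNW}.

The AH Cartan models constructed here may be nonunital, and no bound on
their dimension growth is asserted. All measures in this paper are
invariant. The mass transport in Lemma~\ref{lem:four} uses invariance, and
we make no claim about the quasi-invariant families of
\cite[Section~14]{EN}.

\end{document}
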